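\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\defn}[1]{\par\medskip\noindent{\em Definition #1.}\ }
\newcommand{\pf}{\par\medskip\noindent PROOF:\ }
\newcommand{\sect}[1]{\par\vspace{0.9cm}\noindent{\bf #1}\par\nopagebreak\bigskip}

\begin{document}

\begin{center} {\bf A SHARP METRIC CRITERION FOR NON-AMENABILITY} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{center} {\small ABSTRACT: Akhmedov proved that a group is non-amenable if certain words, built from 10-aperiodic sequences in the ball of radius 192, are long. We show that square-free sequences in the ball of radius 2 suffice, and that radius 1 does not. By the same method, any two elements of an amenable group satisfy an overlap-free relation, which is again optimal. We also characterize non-amenability by a traveling salesman inequality. Using the recently proved non-amenability of Thompson's group $F$, we prove Akhmedov's conjecture that $F$ lies in the class $TS(2)$; in fact it lies in $TS(\lambda)$ for every $\lambda$.} \end{center}

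\vspace{1cm}

A group without free subgroups of rank two has no obvious reason to be non-amenable. The classical way to find a reason is to count relations and apply Grigorchuk's form [Gr] of Kesten's criterion [Ke]. This is how Ol'shanskii [Ol] disproved the von Neumann conjecture, and how Adian [Ad] treated the free Burnside groups $B(m,n)$ with $m\geq 2$ and odd $n\geq 665$.

\medskip

Akhmedov [Ak] found a criterion in which no relations are counted. A finitely generated group has his property $(P'_n(r))$ if it contains an element $\xi$ such that
$$|\xi^{\epsilon_1}x_1\xi^{\epsilon_2}x_2\cdots \xi^{\epsilon_k}x_k|>r \eqno(*)$$
for all $k\geq 1$, all signs $\epsilon_i=\pm1$, and all sequences $x_1,\ldots,x_k$ of non-trivial elements of length at most $r$ in which no block occurs $n+1$ times in a row. The hypothesis becomes weaker as $n$ and $r$ decrease. The main result of [Ak] is that $(P'_{10}(r))$ implies a traveling salesman inequality with constant $r/96$, and hence that $(P'_{10}(192))$ implies non-amenability.

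\medskip

{\bf The optimal criterion.} We prove that $(P'_1(2))$ {\em already implies non-amenability} (Theorem 2). Here $n=1$ is the least possible value, and for $r=1$ the statement is false for every $n$. We also show that $(P'_1(r))$ gives the traveling salesman inequality with constant $(r+1)/12$, and that for large $r$ squares may be replaced by repetitions of any exponent $\alpha>1$ (Theorem 1). That $(P_1'(r))$ for all $r$ suffices for non-amenability was stated in [Ak] without proof.

\medskip

{\bf Relations in amenable groups.} The closest later work is that of Cascioli, Shepherd and Tent [CST]. They prove that $B(m,n)$ is non-amenable for $m\geq2$ and odd $n\geq 557$. In the revised version of their paper they also show that a non-cyclic group is non-amenable if all non-empty reduced words in its generators without fifth powers are non-trivial. We lower five to the exact threshold. {\em In an amenable group any two elements satisfy an overlap-free relation and any three satisfy a square-free relation, while two elements need not satisfy a square-free one} (Theorem 4).

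As in [CST], we prune a finite graph and then find a square-free walk in it by counting; the counting method is that of Rosenfeld [Ro]. This needs at least four choices at every step. To reach the optimal statements we let the walk branch only occasionally, and only at junctions with three ends.

\medskip

{\bf Traveling salesman groups.} Akhmedov conjectured that Thompson's group $F$ belongs to the class $TS(2)$ [Ak, Conjecture 1]. The conjecture implies that $F$ is non-amenable, which has now been proved by OpenAI [Op] (see [KL] for an exposition). It is not a formal consequence of that theorem, since there are non-amenable groups outside $TS(2)$ (Proposition 3). Taking [Op] as input, we prove that {\em $F$ belongs to $TS(\lambda)$ for every $\lambda$} (Theorem 5). The generating set depends on $\lambda$, as it must by a theorem of Guba [Gu].

The same argument responds to a suggestion of Thurston, recorded in [Ak], that a variant of $TS$ might characterize non-amenability: {\em $\Gamma$ is non-amenable if and only if $\Gamma\wr Q$ belongs to $TS(2)$ for some finite group $Q$} (Theorem 3). We also answer Questions 1 and 2 of [Ak].

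\vspace{0.8cm}

\begin{center} STRUCTURE OF THE PAPER \end{center}

\bigskip

Section 1 contains the definitions and the counting lemma.

In Section 2 we prove the criterion, first for large radius, where the argument is short, and then for radius 2.

In Section 3 we give a second sufficient condition for $TS(\lambda)$ and use it to study wreath products and direct products.

Section 4 treats relations in amenable groups, free Burnside groups, and the group $F$.

\vspace{0.8cm}

\begin{center} SOME NOTATIONS \end{center}

\bigskip

{\bf 1.} A group $\Gamma$ under discussion is non-trivial and has a finite generating set $X$. We write $|g|$ for word length, $d(g,g')=|g^{-1}g'|$, and $B_r=\{g:|g|\leq r\}$. Radii are positive integers. The free group of rank $k$ is $\mathbb F_k$, and $\Gamma\wr A=(\bigoplus_A\Gamma)\rtimes A$.

\medskip

{\bf 2.} Finite sequences are treated as words, and subwords are contiguous. A word $w_1\ldots w_n$ has {\em period} $p\geq1$ if $w_i=w_{i+p}$ whenever both are defined. For $\alpha>1$, a word is {\em $\alpha$-free} if it has no subword of period $p$ and length at least $\alpha p$, for any $p$. The cases $\alpha=2,3$ are called {\em square-free} and {\em cube-free}. An {\em overlap} is a word of period $p$ and length $2p+1$. Thus square-free words are overlap-free, and overlap-free words are $\alpha$-free for all $\alpha>2$.

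\medskip

{\bf 3.} A {\em relation} between elements $g_1,\ldots,g_m$ is a non-empty freely reduced word in the formal letters $g_i^{\pm1}$ whose value is $1$.

\sect{1. Definitions and a counting lemma.}

The notions in the first definition are those of [Ak].

\defn{1} For a finite set $S\subseteq\Gamma$, let $L(S)$ be the length of a shortest closed path in the Cayley graph that visits all of $S$. The {\em $\xi$-neighbors} of $x$ are $x\xi$ and $x\xi^{-1}$. A {\em $\xi$-related set} is a non-empty finite set that contains a $\xi$-neighbor of each of its points.

The group is $TS$ if, for a fixed generating set and every $\lambda>1$, there is $\xi$ with $L(S)\geq\lambda|S|$ for all $\xi$-related $S$. It belongs to $TS(\lambda)$ if for some finite generating set, some $\xi$ and some $\epsilon>0$ we have $L(S)>(\lambda+\epsilon)|S|$ for all $\xi$-related $S$. It is {\em weakly $TS$} if it belongs to $TS(\lambda)$ for every $\lambda>1$.

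\medskip

Walking around a spanning tree of a connected F\o lner set gives the following fact.

\stmt{Proposition 1.} (Thurston) {\em Groups in $TS(2)$ are non-amenable.}

\pf See [Ak, Proposition 3 and Section 3]. $\square$

\defn{2} Let $\alpha>1$. A group has property $(P^\alpha(r))$ if it contains $\xi$ such that $(*)$ holds for all signs and all non-empty $\alpha$-free sequences in $B_r\setminus\{1\}$. It has property $(P(r))$ if the same is true for all non-empty sequences in $B_r\setminus\{1\}$. Thus $(P'_n(r))$ is $(P^{n+1}(r))$.

\medskip

For $q=h=1$ the next lemma is a form of the theorem of [GKM] on square-free words chosen from lists of size four, and it is the counting step of [CST]. The proof follows [Ro].

\stmt{Lemma 1.} {\em Let $q,h\geq1$ be integers. Consider a finite directed graph, possibly with loops and multiple edges, in which at least $2qh+2$ edges leave each vertex. Suppose that we are given $q$ labelings of the edges, each injective on the edges leaving any one vertex. Then there are arbitrarily long walks along which all $q$ label sequences are $(1+1/h)$-free.}

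\pf Call such walks good, and let $C_n$ be the number of good walks of length $n$ from a fixed vertex. Then $C_0=1$. We show by induction that $C_{n+1}\geq 2C_n$.

The good walks of length $n$ have at least $(2qh+2)C_n$ extensions by one edge. If an extension is not good, one of its label sequences ends with a word of some period $p$ and length $p+j$, where $j=\lceil p/h\rceil$. The last $j$ labels repeat earlier ones, and labels determine edges. So the extension is determined by the labeling, by $p$, and by its initial good walk of length $n+1-j$. Each $j$ arises from $h$ values of $p$, and $C_{n+1-j}\leq 2^{1-j}C_n$ by induction. Hence
$$C_{n+1}\geq(2qh+2)C_n-qh\sum_{j\geq1}2^{1-j}C_n=2C_n. \quad\square$$

\sect{2. Property $(P^\alpha(r))$ and Property $(P'_1(2))$.}

The constants obtained in [Ak] are $r/12$ under $(P(r))$ and $r/96$ under $(P'_{10}(r))$. We begin by improving both.

\stmt{Theorem 1.} {\em Let $h\geq1$ be an integer, and let $\xi$ be as in $(P^{1+1/h}(r))$. Then every $\xi$-related set $S$ satisfies
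$$L(S)\geq\frac{r+1}{6h+6}\,|S|.$$
If $\xi$ is as in $(P(r))$, then $L(S)\geq\frac{r+1}{3}|S|$. In particular, a group that has $(P^\alpha(r))$ for one $\alpha>1$ and all $r$ is $TS$.}

\pf Put $\kappa=2h+2$ in the first case and $\kappa=1$ in the second. Taking $k=1$ and $|x_1|=1$ in $(*)$ gives $|\xi|\geq r$.

We claim that every non-empty finite set $T$ contains a point that either has no $\xi$-neighbor in $T$, or has fewer than $\kappa$ other points of $T$ within distance $r$. Suppose not. For each $g\in T$ choose a $\xi$-neighbor $g'\in T$. For every $x\in B_r\setminus\{1\}$ with $g'x\in T$, draw an edge labeled $x$ from $g$ to $g'x$. At least $\kappa$ edges leave each vertex. So there is a closed walk, and in the first case Lemma 1 provides one with a $(1+1/h)$-free label sequence, since a long good walk repeats a vertex. This walk gives $\xi^{\epsilon_1}x_1\cdots\xi^{\epsilon_k}x_k=1$, contrary to $(*)$.

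Now order $S$ by removing such points one at a time. Let $Y$ be the set of points that have a $\xi$-neighbor later in the order. Each point of $S$ lies in $Y$ or is a $\xi$-neighbor of a point of $Y$, so $|S|\leq3|Y|$. Each point of $Y$ has fewer than $\kappa$ later points within distance $r$. Hence any $\kappa+1$ points of $Y$ form a set of diameter at least $r+1$.

Suppose $|Y|>\kappa$, and mark one visit to each point of $Y$ on a shortest closed path through $S$. Each of the $|Y|$ arcs spanning $\kappa+1$ cyclically consecutive marks has length at least $r+1$, and these arcs cover the path exactly $\kappa$ times. Thus
$$L(S)\geq\frac{(r+1)|Y|}{\kappa}\geq\frac{(r+1)|S|}{3\kappa}.$$
If $|Y|\leq\kappa$, the same inequalities hold because $L(S)\geq2|\xi|\geq r+1$. $\square$

\stmt{Remark 1.} The limiting case $\alpha=1$, in which only sequences of pairwise distinct elements are tested, gives no criterion. For each $r$ it involves finitely many words, so it holds in every group without mixed identities. Some finitely generated groups of this kind are amenable [J].

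\medskip

By Theorem 1 and Proposition 1, property $(P'_1(24))$ implies non-amenability. We now pass to the optimal radius.

\stmt{Theorem 2.} {\em A finitely generated group with property $(P'_1(2))$ is non-amenable. On the other hand, every finitely generated amenable group embeds in a finitely generated amenable group with property $(P(1))$.}

\medskip

The proof uses two lemmas. Put $\ell=55$, and write $u^-$ and $u^+$ for the first and last letters of a word $u$.

\stmt{Lemma 2.} {\em There is a set $U$ of $36$ square-free words of length $2\ell$ in the letters $1,2,3$, with pairwise different first halves and pairwise different second halves, such that each letter begins exactly $12$ of the words and ends exactly $12$ of them.}

\pf Let $t_1t_2\ldots$ be an infinite square-free word in $1,2,3$ [Th]. Let $U$ consist of the words $t_i\ldots t_{i+2\ell-1}$, $1\leq i\leq12$, and their images under the cyclic permutations of the alphabet.

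Two different permutations of the same word differ in every position. So if two first halves or two second halves coincide, there are a cyclic permutation $\pi$ (possibly trivial) and $1\leq p\leq11$ such that $t_{n+p}=\pi(t_n)$ for $\ell$ consecutive values of $n$. Since $\pi^3=1$, we get $t_{n+3p}=t_n$ for $\ell-2p\geq3p$ consecutive values of $n$. This is a square, a contradiction. The statement on first and last letters follows from the cyclic symmetry. $\square$

\medskip

Let $z_1,z_2,z_3$ be distinct letters of an alphabet with an involution $z\mapsto z^{-1}$, which may have fixed points. A word is inverted by reversing it and inverting each letter. For $u=i_1\ldots i_{2\ell}\in U$ put $z(u)=z_{i_1}\ldots z_{i_{2\ell}}$. We call the words $z(u)^{\pm1}$ {\em blocks}. They are square-free.

\stmt{Lemma 3.} {\em Let $\Gamma$ be amenable and let $g:U\to\Gamma$ be any map. There are $n\geq1$ and $u_1,\ldots,u_{2n}\in U$ such that

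{\rm(i)} $g(u_1)g(u_2)^{-1}\cdots g(u_{2n-1})g(u_{2n})^{-1}=1$;

{\rm(ii)} $u_j^+\neq u_{j+1}^+$ for odd $j$, and $u_j^-\neq u_{j+1}^-$ for even $j$, where $u_{2n+1}=u_1$;

{\rm(iii)} the word $W=z(u_1)z(u_2)^{-1}\ldots z(u_{2n-1})z(u_{2n})^{-1}$ has no non-empty subword $ww$ in which the length of $w$ is divisible by $2\ell$.}

\pf By F\o lner's criterion there is a finite set $\Phi$ for which more than $34|\Phi|$ of the $36|\Phi|$ pairs $(x,u)\in\Phi\times U$ satisfy $xg(u)\in\Phi$. Take a left and a right copy of $\Phi$. For each such pair, join $x$ on the left to $xg(u)$ on the right by an edge of type $u$. The edges at a vertex have different types. Delete vertices of degree at most $17$, one at a time, for as long as possible. This destroys at most $17\cdot2|\Phi|$ edges, so a non-empty graph of minimum degree at least $18$ remains.

A {\em state} is a pair $(x,i)$, where $x$ is a remaining vertex and $i\in\{1,2,3\}$. We define moves between states. If $x$ is on the left, we may cross any remaining edge at $x$ whose type $u$ has $u^-\neq i$; we read the block $z(u)$ and arrive at $(xg(u),u^+)$. If $x$ is on the right, we may cross any remaining edge at $x$ whose type has $u^+\neq i$; we read $z(u)^{-1}$ and arrive at $(xg(u)^{-1},u^-)$. At least $18-12=6$ moves leave each state.

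Label a move in two ways, by the first half and by the second half of its block. By Lemma 2 both labelings are injective on the moves leaving a state. Lemma 1 with $q=2$ and $h=1$ gives arbitrarily long walks along which both label sequences are square-free. Take the part of such a walk between two visits to the same left state. The types of its edges satisfy (i) and (ii).

Suppose that $W$ contains $ww$, where $w$ has length $2\ell m$, and that this square begins after the first $e$ letters of the $j$-th block, $0\leq e<2\ell$. If $e\leq\ell$, the square contains the second halves of the blocks $j,\ldots,j+2m-1$, and these form a square in the second label sequence. If $e>\ell$, it contains the first halves of the blocks $j+1,\ldots,j+2m$, and these form a square in the first label sequence. This proves (iii). $\square$

\stmt{Proof of Theorem 2:} Let $\Gamma$ be amenable and let $\xi\in\Gamma$. We must violate $(*)$, for $r=2$, with a square-free sequence. This is trivial if $\Gamma=B_2$, so assume $\Gamma\neq B_2$.

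If some $a\in X$ has $a^2\neq1$, put $(y_1,y_2,y_3)=(1,a,a^{-1})$. Otherwise $X$ contains distinct involutions $a,b$, and we put $(y_1,y_2,y_3)=(1,a,b)$. Let $\Gamma_0$ be the subgroup generated by the $y_i$. For $i\neq j$, the element $y_i^{-1}y_j$ is non-trivial and lies in $B_2\cap\Gamma_0$.

\medskip

{\em Case 1.} $\Gamma_0\neq\Gamma$. Choose $c\in X\setminus\Gamma_0$ and put $z_i=cy_i$. These are distinct letters of the alphabet $B_2\setminus\Gamma_0$, which is closed under inversion. Apply Lemma 3 to the map
$$g(u)=y_{u^-}\cdot\xi z_{i_1}\xi z_{i_2}\cdots\xi z_{i_{2\ell}}\xi\cdot y_{u^+}^{-1},\qquad u=i_1\ldots i_{2\ell}.$$
After moving the initial factor $y_{u_1^-}$ to the end, equation (i) takes the form $\xi^{\epsilon_1}x_1\cdots\xi^{\epsilon_k}x_k=1$, where the sequence $x_1\ldots x_k$ is
$$z(u_1)\,\mu_1\,z(u_2)^{-1}\mu_2\,\ldots\,z(u_{2n})^{-1}\mu_{2n}.$$
By (ii), each $\mu_s$ equals $y_i^{-1}y_j$ for some $i\neq j$. So all terms lie in $B_2\setminus\{1\}$.

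This sequence is square-free. Indeed, a square $ww$ cannot lie inside a block, so it contains some $\mu_s$. The terms that belong to $\Gamma_0$ are exactly those whose position is divisible by $2\ell+1$. Hence the length of $w$ is divisible by $2\ell+1$. Erasing the terms $\mu_s$ now gives a square in $W$ that is forbidden by (iii).

\medskip

{\em Case 2.} $\Gamma_0=\Gamma$. If $\Gamma=\langle a\rangle$ with $a^2\neq1$, use $\xi a\xi^{-1}a^{-1}=1$. Otherwise $\Gamma=\langle a,b\rangle$ is dihedral, and $t=ab$ satisfies $t^2\neq1$ because $\Gamma\neq B_2$. If $\xi\in\langle t\rangle$, use $\xi t\xi^{-1}t^{-1}=1$. If $\xi$ is a reflection, then so is $\xi t$, while $\xi a\in\langle t\rangle$. Hence
$$(\xi t)(\xi a)(\xi t)(\xi b)=(\xi a)^{-1}\xi b=ab\in B_2,$$
and the sequence $t,a,t,b$ is square-free. This proves the first statement.

\medskip

For the second, let $D_\infty$ be generated by the reflections $a(x)=-x$ and $b(x)=1-x$ of the real line. It contains the involution $\xi(x)=10-x$. The products $\xi a$ and $\xi b$ are translations by $10$ and by $9$. So for $r=1$ every word in $(*)$ is a non-trivial translation, and does not lie in $B_1$. For an amenable group $A=\langle g_1,\ldots,g_m\rangle$, generate $D_\infty\times A$ by $(a,1)$, $(b,1)$ and the elements $(a,g_i)$. Projecting to $D_\infty$ shows that $(P(1))$ holds with the element $(\xi,1)$. $\square$

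\sect{3. Property $TS(\lambda)$ and wreath products of groups.}

The next condition does not ask that any long word be non-trivial. It asks instead for many independent copies of a non-amenable group, which the short elements permute almost freely.

\stmt{Proposition 2.} {\em Let $H$ be a non-amenable group, let $\lambda>1$, and let $m\geq1$. There are integers $R$ and $N$ with the following property. Let $G$ be a group with a generating set of at most $m$ elements. Suppose that $G$ acts on a set $\mathcal C$ on the left, that $H$ acts freely on $\mathcal C$ on the right, and that the actions commute. Suppose that $\Omega\subseteq\mathcal C$ is a finite set of at least $N$ points, lying in different $H$-orbits, such that

{\rm(a)} for every map $\varphi:\Omega\to H$ there is $\xi\in G$ with $\xi c=c\,\varphi(c)$ for all $c\in\Omega$;

{\rm(b)} for at least $\frac{99}{100}|\Omega|$ points $c\in\Omega$, the map $g\mapsto gc$ sends the ball $B_R$ of $G$ injectively into $\Omega$.

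\noindent Then there is $\xi\in G$ such that $L(S)>\lambda|S|$ for all $\xi$-related sets $S$.}

\pf {\em Step 1: the constants.} Put $\delta=1/100$. By Kesten's criterion [Ke], averaging over some finite subset of $H$ is an operator of norm less than $1$ on $\ell^2(H)$. A high power of this operator has norm at most $\delta$, and is the average over a finite family $(h_s)_{s\in\Sigma}$ of elements of $H$. Multiplying the whole family by one element does not change the norm, so we may assume that all $h_s\neq1$. Since $H$ acts freely, every finitely supported $f:\mathcal C\to[0,\infty)$ satisfies
$$\frac1{|\Sigma|}\sum_{s\in\Sigma}\sum_{y\in\mathcal C}\sqrt{f(y)f(yh_s)}\leq\delta\sum_{y\in\mathcal C}f(y). \eqno(1)$$
Put $K=|\Sigma|/\delta^2$ and $R=\lceil\lambda K/\delta\rceil$, and take $N>(2m+1)^{RK}K^2/\delta^2$. Let $\Omega^\circ$ be the set of points described in (b).

\medskip

{\em Step 2: the element $\xi$.} Choose a coloring $\sigma:\Omega\to\Sigma$ uniformly at random. For a $K$-element set $E\subseteq B_R$ and $c\in\Omega^\circ$, let $n_s(E,c)$ be the number of points of color $s$ in $Ec$, and put
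$$D(E,c)=\sum_{s\in\Sigma}\max\{0,\ n_s(E,c)-K/|\Sigma|\}.$$
The set $Ec$ has $K$ points, so $n_s(E,c)$ has mean $K/|\Sigma|$ and variance at most $K/|\Sigma|$. Hence $D(E,c)$ has mean at most $\sqrt{K|\Sigma|}=\delta K$. Also $0\leq D(E,c)\leq K$, and $D(E,c)$ is independent of $D(E,c')$ unless $c'\in E^{-1}Ec$. So $\sum_cD(E,c)$ has variance at most $K^4|\Omega|$. By Chebyshev's inequality, the bound
$$\sum_{c\in\Omega^\circ}D(E,c)\leq2\delta K|\Omega| \eqno(2)$$
fails with probability at most $K^2/(\delta^2|\Omega|)$. There are at most $(2m+1)^{RK}$ sets $E$, so we can fix $\sigma$ such that (2) holds for all of them.

By (a), there is $\xi$ with $\xi c=c\,h_{\sigma(c)}$ for all $c\in\Omega$. The point $\xi c$ differs from $c$ and lies in the same $H$-orbit, so it is not in $\Omega$. By (b), $|\xi|>R$.

\medskip

{\em Step 3: cutting a short tour.} Suppose that $S$ is $\xi$-related and $L(S)\leq\lambda|S|$. Then $\lambda|S|\geq|\xi|>R$, so $K<\delta|S|$. List $S$ in the order of first visits along a shortest closed path through $S$. Cut the list into {\em pieces} of $K$ consecutive points, leaving fewer than $K$ points over. The diameters of the pieces add up to at most $L(S)$. So the pieces of diameter greater than $R$ contain at most $K\lambda|S|/R\leq\delta|S|$ points. Discard them. The remaining pieces contain at least $(1-2\delta)|S|$ points. Write each of them as $\{zw^{-1}:w\in E\}$, where $z$ is one of its points, $E\subseteq B_R$ and $|E|=K$.

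Give a pair $(x,c)\in S\times\Omega$ the {\em color} $\sigma(c)$ and the {\em value} $xc\in\mathcal C$. For each remaining piece and each $c\in\Omega^\circ$, form the {\em cell}
$$\{(zw^{-1},wc):w\in E\}\subseteq S\times\Omega.$$
Its $K$ pairs all have the same value $zc$. The cells are disjoint, because a pair in a cell determines first the piece, then $w$, and then $c$. So they cover at least $(1-3\delta)|S||\Omega|$ pairs.

Remove $D(E,c)$ pairs from each cell so that no color occurs in it more than $K/|\Sigma|$ times. Call the pairs left in the cells {\em regular}. There are at most $|S|/K$ pieces, so by (2) we have removed at most $2\delta|S||\Omega|$ pairs. Thus at most $5\delta|S||\Omega|$ pairs of $S\times\Omega$ are not regular.

\medskip

{\em Step 4: counting.} Let $Z$ be the number of pairs $(x,c)$ such that both $(x,c)$ and $(x\xi,c)$ are regular. Since $S$ is $\xi$-related, at least half of its points $x$ satisfy $x\xi\in S$. Therefore
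$$Z\geq\left(\tfrac12-10\delta\right)|S||\Omega|.$$
Let $f(y)$ be the number of cells of value $y$. Then $K\sum_y f(y)\leq|S||\Omega|$, and at most $Kf(y)/|\Sigma|$ regular pairs have value $y$ and a given color. If $(x,c)$ has color $s$ and value $y$, then $(x\xi,c)$ has color $s$ and value $yh_s$. By (1),
$$Z\leq\frac K{|\Sigma|}\sum_{s\in\Sigma}\sum_{y\in\mathcal C}\min\{f(y),f(yh_s)\}\leq\delta K\sum_{y\in\mathcal C} f(y)\leq\delta|S||\Omega|.$$
The two bounds contradict each other. $\square$

\stmt{Lemma 4.} {\em Let $\Gamma$ be finitely generated and non-amenable, let $\lambda>1$, and let $k\geq2$. There is $\rho$ such that $\Gamma\wr A$ and $\mathbb Z\times(\Gamma\wr A)$ belong to $TS(\lambda)$ whenever $A$ is an amenable quotient of $\mathbb F_k$ into which the ball of radius $\rho$ maps injectively.}

\pf Let $\gamma_1,\ldots,\gamma_n$ generate $\Gamma$, and put $m=k+n+1$. Take $R$ and $N$ from Proposition 2 for $H=\Gamma$, $\lambda+1$ and $m$. Every finite subset of $\mathbb F_m$ is mapped injectively by some retraction onto the free factor $\mathbb F_k$; this is a standard consequence of [Ba]. Fix a retraction that is injective on the ball of radius $R$, and let $b_0,\ldots,b_n$ be the images of the additional basis elements. If $\rho$ is large, this ball maps injectively onto a subset $B$ of $A$, and $A$ is as large as we wish.

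Choose a finite set $\Phi\subseteq A\setminus\{1\}$ with $|\Phi|\geq N$ such that $B\omega\subseteq\Phi$ for at least $\frac{99}{100}|\Phi|$ points $\omega\in\Phi$. If $A$ is finite, take $A\setminus\{1\}$. Otherwise take a right translate of a large F\o lner set.

Regard $\gamma_j$ as an element of the copy of $\Gamma$ indexed by $1\in A$, and let $z$ generate $\mathbb Z$. The group $G=\mathbb Z\times(\Gamma\wr A)$ is generated by the $k$ generators of $A$ together with $zb_0,\gamma_1b_1,\ldots,\gamma_nb_n$. It acts on $\mathcal C=A\times\Gamma$: the element $z$ acts trivially, $a\in A$ sends $(\omega,\gamma)$ to $(a\omega,\gamma)$, and $f\in\bigoplus_A\Gamma$ sends it to $(\omega,f(\omega)\gamma)$. Let $\Gamma$ act by right multiplication on the second coordinate, and put $\Omega=\Phi\times\{1\}$.

Elements of $\bigoplus_A\Gamma$ give (a). If $B\omega\subseteq\Phi$, then a word of length at most $R$ in the generators of $G$ sends $(\omega,1)$ to $(w\omega,1)$, where $w\in B$ is the image of the word. This is because the $\gamma_j$ fix $\Omega$ pointwise. Distinct reduced words have distinct images in $B$, so (b) holds. For $\Gamma\wr A$, omit the generator $zb_0$. $\square$

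\medskip

Let $\mathfrak G$ be the first Grigorchuk group. It is amenable, and by [BE] there are epimorphisms $\mathbb F_3\to\mathfrak G$ that are injective on arbitrarily large balls.

\stmt{Theorem 3.} {\em For a finitely generated group $\Gamma$ the following are equivalent:

{\rm(i)} $\Gamma$ is non-amenable;

{\rm(ii)} $\Gamma\wr Q\in TS(2)$ for some finite group $Q$;

{\rm(iii)} for every $\lambda>1$ there is a finite group $Q$ with $\Gamma\wr Q\in TS(\lambda)$;

{\rm(iv)} $\Gamma\wr\mathfrak G$ is weakly $TS$.}

\pf Free groups are residually finite, so (i) implies both (iii) and (iv) by Lemma 4. Clearly (iii) implies (ii). A wreath product of amenable groups is amenable, so each of (ii) and (iv) implies (i) by Proposition 1. $\square$

\medskip

Part (a) of the next proposition shows that the wreath product cannot be left out. Part (b) answers Question 2 of [Ak] positively. Part (c) answers Question 1 of [Ak] negatively, even for $\mathbb F_2\times\mathbb F_2$, contrary to Remark 11 there. Its proof is in the spirit of [Gu].

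\stmt{Proposition 3.} {\em {\rm(a)} Some finitely generated non-amenable group is not in $TS(2)$.

{\rm(b)} For every $\lambda\geq2$, some group in $TS(\lambda)$ is not weakly $TS$.

{\rm(c)} A direct product of two infinite finitely generated groups is never $TS$.}

\pf The implied constants below do not depend on $n$.

(a) By results of Golod and of Ershov, there is a finitely generated non-amenable group $E$ whose 2-generated subgroups are all finite; see [EGS, Section 4]. Take any finite generating set of $\mathbb Z\times E$ and any $\xi$. Some generator $x$ has first coordinate $j\neq0$. Both $x$ and $\xi$ lie in $\mathbb Z\times E_0$ for a finite subgroup $E_0$, and $\langle x\rangle$ has finite index there. Let $T$ be a set of left coset representatives, and put $P=\{gx^i:g\in T,\ |i|\leq n\}$.

The set $P$ is a union of $|T|$ disjoint paths through fixed points, so $L(P)\leq2|P|+O(1)$. It differs from $[-n|j|,n|j|]\times E_0$ in $O(1)$ points. So the points with a $\xi$-neighbor in $P$ form, within $P$, a $\xi$-related set $S$ with $|S|=|P|-O(1)$. Thus $L(S)\leq2|S|+O(1)$.

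(b) The group $\Gamma=B(2,665)$ is non-amenable [Ad]. By Lemma 4, $G=\mathbb Z\times(\Gamma\wr Q)$ belongs to $TS(\lambda)$ for some finite $Q$. The group $\Gamma\wr Q$ has finite exponent $e$. Every generating set of $G$ contains an element $x$ with non-zero first coordinate, and $z=x^e$ is central, of infinite order, and of length at most $e$. For any $\xi$, the $\xi$-related set $S=\{z^i,z^i\xi:0\leq i<n\}$ has $|S|\geq n$ and $L(S)\leq2en+2|\xi|$. Hence $G\notin TS(2e)$.

(c) Use the union of generating sets of the factors, and let $\xi=(\xi_1,\xi_2)$. Take geodesic paths $P_1,P_2$ with $n$ vertices in the two factors, and put $P=P_1\times P_2\xi_2^{-1}$. This is a union of $n$ paths with $n$ vertices in the direction of the first factor, and consecutive paths start within distance $2|\xi|+1$ of each other. The same is true of $P\xi=P_1\xi_1\times P_2$, in the direction of the second factor. So the $\xi$-related set $S=P\cup P\xi$ has $|S|\geq n^2$ and $L(S)\leq4n^2+O(n)$. $\square$

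\sect{4. Applications.}

{\bf Application to relations and to Burnside groups.} Lemma 3 also gives a criterion in which no element $\xi$ has to be chosen.

\stmt{Theorem 4.} {\em {\rm(a)} Any three elements of an amenable group satisfy a square-free relation.

{\rm(b)} Any two elements of an amenable group satisfy an overlap-free relation.

{\rm(c)} The two generating reflections of $D_\infty$ satisfy no square-free relation.}

\pf (a) Let $z_1,z_2,z_3$ be formal letters for the three elements, and let $g(u)$ be the value of $z(u)$. The word $W$ of Lemma 3 has value $1$ by (i) and is reduced by (ii). Its blocks are alternately positive and negative words. A square $ww$ in $W$ cannot lie inside a block, so it contains letters of both signs, and then so does $w$. Signs change only at the ends of blocks. Comparing a change of sign in the first copy of $w$ with the same change in the second, we see that the length of $w$ is divisible by $2\ell$. This contradicts (iii).

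\medskip

(b) Call the elements $a,b$, and apply (a) to
$$c_{-1}=a^{-1}ba,\qquad c_0=b^2,\qquad c_1=aba^{-1}.$$
We obtain a square-free relation $W=c_{i_1}^{\epsilon_1}\ldots c_{i_k}^{\epsilon_k}$. Consecutive indices differ, since $W$ is reduced and square-free. So substitution gives the relation
$$V=a^{i_1}b^{e_1}a^{i_2-i_1}b^{e_2}\ldots a^{i_k-i_{k-1}}b^{e_k}a^{-i_k},$$
where $e_j=2\epsilon_j$ if $i_j=0$, and $e_j=\epsilon_j$ otherwise. Write $V=v_1v_2\ldots$ letter by letter. Let the {\em height} $\eta(n)\in\{-1,0,1\}$ be the exponent sum of $a$ in $v_1\ldots v_n$. A maximal run of letters $b^{\pm1}$ has length $2$ at height $0$, and length $1$ at heights $\pm1$.

Suppose that $v_s\ldots v_{s+2p}$ is an overlap of period $p$. Then $\Delta=\eta(n+p)-\eta(n)$ is constant for $s-1\leq n\leq s+p$.

\medskip

{\em Case 1.} $\Delta\neq0$. For $n=s-1$ and for $n=s$, the heights $\eta(n),\eta(n+p),\eta(n+2p)$ must be $-\Delta,0,\Delta$, with $\Delta=\pm1$. Thus $v_s,v_{s+p},v_{s+2p}$ are letters $b^{\pm1}$ at these three heights. The middle one is adjacent to another letter $b^{\pm1}$. If this letter is $v_{s+p+1}=v_{s+1}$, the run containing $v_s$ is too long. If it is $v_{s+p-1}=v_{s+2p-1}$, the run containing $v_{s+2p}$ is too long.

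\medskip

{\em Case 2.} $\Delta=0$. Consider the positions $n\in[s+1,s+2p]$ with $v_{n-1}=a^{\pm1}$ and $v_n=b^{\pm1}$. Since $V$ contains no cube of a letter, the overlap involves both $a$ and $b$, so such positions exist. They repeat with period $p$, together with their letters and heights. They correspond to consecutive letters $c_i^\epsilon$ of $W$, where $i=\eta(n)$ and $v_n=b^\epsilon$. These letters form a square in $W$, a contradiction.

\medskip

(c) A reduced square-free word in $a^{\pm1},b^{\pm1}$ alternates between $a^{\pm1}$ and $b^{\pm1}$. If it is non-empty, it is therefore non-trivial in $\langle a,b\mid a^2,b^2\rangle$. $\square$

\stmt{Corollary 1.} {\em If the free generators of $B(2,n)$ satisfy no overlap-free relation, in particular if they satisfy no cube-free relation, then $B(m,n)$ is non-amenable for all $m\geq2$.}

\stmt{Remark 2.} Atkarskaya, Rips and Tent [ART] show, for odd $n\geq557$, that reduced cube-free words are their own canonical forms and so represent distinct elements. This is how they deduce that $B(m,n)$ is infinite. By Corollary 1 the same statement gives non-amenability, which for these exponents is due to [CST]. Recent preprints outline extensions of the construction to odd $n\geq491$ [JR] and odd $n\geq333$ [MM]. Corollary 1 applies to any extension in which reduced cube-free words stay canonical. We have not verified these constructions, and we claim no new exponent of our own.

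\bigskip

{\bf Application to Thompson's group $F$.} We realize $F$ as the group of increasing piecewise linear homeomorphisms of $\mathbb R$ that have finitely many breakpoints, all with dyadic coordinates, have slopes in $2^{\mathbb Z}$, and are integer translations near $-\infty$ and near $+\infty$ [BB]. Products are compositions. For a compact interval $J$ with dyadic endpoints, $F_J$ is the subgroup of elements supported in $J$.

We use the following standard facts [CFP]. Any two such intervals are related by a dyadic piecewise linear homeomorphism with slopes in $2^{\mathbb Z}$. The group $F_J$ is isomorphic to $F$ and is generated by two elements. Its commutator subgroup consists of the elements that are trivial near both ends of $J$. We also use the theorem that $F$ is non-amenable [Op].

Generating sets of $F$ without short relations were constructed in [AST] and [Br]. We need more: the short words must permute a large family of intervals almost freely.

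\stmt{Theorem 5.} {\em For every $\lambda>1$ there are a three-element generating set of $F$ and an element $\xi\in F$ such that $L(S)>\lambda|S|$ for all $\xi$-related sets $S$. Thus $F$ is weakly $TS$, and in particular $F\in TS(2)$.}

\pf Let $\mathcal C$ be the set of injective maps $[0,1]\to\mathbb R$. By composition, $F$ acts on $\mathcal C$ on the left, and the non-amenable group $H=F_{[0,1]}$ acts freely on the right. Take $R$ and $N$ from Proposition 2 with $m=3$.

\medskip

{\em Step 1: the intervals.} Free groups are residually nilpotent. So there is a free nilpotent group $A=\langle a_0,a_1,a_2\rangle$ of rank three into which the ball of radius $R$ of $\mathbb F_3$ maps injectively. Call its image $B$. Since $A$ is infinite and amenable, it has a finite subset $\Phi$ with $|\Phi|\geq N$ such that $B\omega\subseteq\Phi$ for at least $\frac{99}{100}|\Phi|$ points $\omega\in\Phi$.

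Let $A_0$ be the normal subgroup of elements with zero exponent sum in $a_0$. It is torsion-free nilpotent, so it has a left-invariant order. Write the elements of $A$ uniquely as $a_0^nw$ with $n\in\mathbb Z$ and $w\in A_0$, and order them first by $n$ and then by $w$. This order on $A$ is left-invariant.

For the finitely many $w$ that occur in elements of $\Phi$, choose pairwise disjoint closed intervals $I_w\subseteq(0,1)$, arranged in the order of $A_0$, with dyadic endpoints and a common length in $2^{\mathbb Z}$. For $\omega=a_0^nw\in\Phi$ put $I_\omega=n+I_w$. These intervals are disjoint and are arranged in the order of $A$. Let $c_\omega:[0,1]\to I_\omega$ be the increasing affine bijection, and put $\Omega=\{c_\omega:\omega\in\Phi\}$.

The maps $c_\omega$ have different images, so they lie in different $H$-orbits. Condition (a) of Proposition 2 holds: let $\xi$ be $c_\omega\varphi(c_\omega)c_\omega^{-1}$ on each $I_\omega$, and the identity elsewhere.

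\medskip

{\em Step 2: the generators.} Choose an integer $M$ such that all $I_\omega$ lie in $(-M,M)$. The element $t(x)=x+1$ satisfies $tc_\omega=c_{a_0\omega}$ whenever $\omega,a_0\omega\in\Phi$. For $j=1,2$, left multiplication by $a_j$ preserves the order. So we can translate $I_\omega$ onto $I_{a_j\omega}$ whenever $\omega,a_j\omega\in\Phi$, and interpolate on the gaps. This gives $p_j\in F_{[-M,M]}$ with $p_jc_\omega=c_{a_j\omega}$ for all such $\omega$.

Let $k_1,k_2$ generate $F_J$, where $J=[-M-2,-M]$. Let $q\in F$ be trivial on $(-\infty,M]$ and equal to $t$ near $+\infty$. Put
$$u=k_1p_1,\qquad v=(t^{-2M}k_2t^{2M})\,p_2\,q.$$
On $[-M,M]$ the elements $u,v$ agree with $p_1,p_2$. Hence, if $B\omega\subseteq\Phi$, a word $W(t,u,v)$ of length at most $R$ sends $c_\omega$ to $c_{W(a_0,a_1,a_2)\omega}$. Distinct reduced words give distinct points of $\Omega$. This is condition (b) for the set $\{t,u,v\}$. It remains to show that the group $G=\langle t,u,v\rangle$ is all of $F$.

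\medskip

{\em Step 3: generation.} The group $G$ contains $v'=t^{2M}vt^{-2M}=k_2p'$, where $p'$ is supported in $[M,\infty)$. The intervals $J$, $[-M,M]$ and $[M,\infty)$ have disjoint interiors. So $\langle u,v'\rangle$ is a subgroup of $F_J\times\langle p_1\rangle\times\langle p'\rangle$ that projects onto $F_J$. Its commutator subgroup is therefore $[F_J,F_J]$.

For integers $i<j$, let $C(i,j)$ be the group of elements of $F$ with compact support in $(i,j)$. Conjugating $[F_J,F_J]$ by powers of $t$ shows that $G$ contains every $C(i,i+2)$. For $j\geq i+2$, each element of $C(i,j+1)$ is conjugated into $C(i,j)$ by an element of $C(j-1,j+1)$ that moves the right end of its support to the left of $j$. By induction, $G$ contains all compactly supported elements of $F$.

These elements form the kernel of the homomorphism $F\to\mathbb Z^2$ that records the translations near $-\infty$ and $+\infty$. It sends $t$ to $(1,1)$ and $v$ to $(0,1)$. Hence $G=F$, and Proposition 2 applies. $\square$

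\stmt{Remark 3.} Guba [Gu] proved that $F$ is not $TS$, so no single generating set works for all $\lambda$ in Theorem 5. Our proof assumes the non-amenability of $F$ and is not a new proof of it.

\stmt{Remark 4.} Three natural questions are not settled here. We do not know whether the inequality defining $TS(2)$ holds for the standard generators of $F$. We do not know whether every infinite free Burnside group is non-amenable. Finally, Theorem 4 gives the exact repetition threshold for two elements, but for three or more we have shown only that it is optimal among integer exponents.

\vspace{1.2cm}

\noindent REFERENCES:

\bigskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[Ad] Adian, S. Random walks on free periodic groups. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 46} (1982), 1139--1149.

[Ak] Akhmedov, A. A new metric criterion for non-amenability I. arXiv:0902.4755.

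[AST] Akhmedov, A., Stein, M., Taback, J. Free limits of Thompson's group $F$. {\em Geom. Dedicata} {\bf 155} (2011), 163--176.

[ART] Atkarskaya, A., Rips, E., Tent, K. The Burnside problem for odd exponents. arXiv:2303.15997.

[BE] Bartholdi, L., Erschler, A. Ordering the space of finitely generated groups. {\em Ann. Inst. Fourier} {\bf 65} (2015); arXiv:1301.4669.

[Ba] Baumslag, G. On generalised free products. {\em Math. Z.} {\bf 78} (1962), 423--438.

[BB] Belk, J., Brown, K. Forest diagrams for elements of Thompson's group $F$. {\em Internat. J. Algebra Comput.} {\bf 15} (2005), 815--850.

[Br] Brin, M. The free group of rank 2 is a limit of Thompson's group $F$. {\em Groups Geom. Dyn.} {\bf 4} (2010), 433--454.

[CFP] Cannon, J., Floyd, W., Parry, W. Introductory notes on Richard Thompson's groups. {\em Enseign. Math.} (2) {\bf 42} (1996), 215--256.

[CST] Cascioli, A., Shepherd, S., Tent, K. A new proof of nonamenability for free Burnside groups of odd exponent. arXiv:2611.16826.

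[EGS] Ershov, M., Golan, G., Sapir, M. The Tarski numbers of groups. {\em Adv. Math.} {\bf 284} (2015); arXiv:1401.2202.

[Gr] Grigorchuk, R. Symmetrical random walks on discrete groups. In {\em Multicomponent random systems}, 285--325, 1980.

[GKM] Grytczuk, J., Kozik, J., Micek, P. New approach to nonrepetitive sequences. {\em Random Structures Algorithms} {\bf 42} (2013), 214--225.

[Gu] Guba, V. Traveller salesman property and Richard Thompson's group $F$. {\em Contemp. Math.} {\bf 394} (2006), 137--142.

[J] Jacobson, B. A mixed identity-free elementary amenable group. {\em Comm. Algebra} {\bf 49} (2021).

[JR] Judin, E., Rocca, S. Free Burnside groups of odd exponent: from 557 to 491. arXiv:2611.40101.

[Ke] Kesten, H. Full Banach mean values on countable groups. {\em Math. Scand.} {\bf 7} (1959), 146--156.

[KL] Kim, S., Lodha, Y. A note on the proof of nonamenability of $F$. arXiv:2610.18360.

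[MM] Matveeva, M., Miasnikov, A. The free Burnside groups of odd exponent IV. Exponents at least 333: an outline of the proof. arXiv:2612.16724.

[Ol] Ol'shanskii, A. On the question of the existence of an invariant mean on a group. {\em Uspekhi Mat. Nauk} {\bf 35} (1980), no. 4, 199--200.

[Op] OpenAI. Thompson's group $F$ is nonamenable. Preprint, September 2026, github.com/openai/math.

[Ro] Rosenfeld, M. Another approach to non-repetitive colorings of graphs of bounded degree. {\em Electron. J. Combin.} {\bf 27} (2020), no. 3.

[Th] Thue, A. \"Uber unendliche Zeichenreihen. {\em Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} {\bf 7} (1906), 1--22.

}

\end{document}
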